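\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{\bfseries A Short Proof of the Spectral Decomposition\\ of Nonergodic Nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
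\maketitle

\begin{abstract}
Hern\'andez proved that every nilsystem has discrete spectrum on an explicit
factor and Lebesgue spectrum of infinite multiplicity on the orthogonal
complement. We give a short proof that uses only the spectral theorem and
elementary Lie theory. In particular, it does not rely on the ergodic case.
\end{abstract}

\section{Introduction}

A \emph{nilmanifold} is a quotient $X=G/\Gamma$ of a nilpotent Lie group by a
discrete cocompact subgroup. It carries a $G$-invariant probability measure
$\mu$, and each $\tau\in G$ defines a \emph{nilsystem} $(X,\mu,T)$ by
$Tx=\tau x$. As in \cite{Her}, the definition of a nilsystem includes the
convention that $\tau$ and the identity component $G^\circ$ generate $G$.

The spectrum of an ergodic nilsystem consists of a discrete part and a Lebesgue
part of infinite multiplicity. For connected and simply connected groups this
goes back to Green \cite{AGH} and Stepin \cite{Stepin}. Host, Kra, and Maass
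\cite{HKM} treated all ergodic $2$-step nilsystems, and Ackelsberg, Richter, and
Shalom \cite{ARS} settled the general ergodic case by adapting a method of Parry
\cite{Parry}. Hern\'andez \cite{Her} then removed the hypothesis of ergodicity
and identified the discrete part. To state his theorem, let $[\tau,G]$ be the
group generated by the commutators $[\tau,g]=\tau g\tau^{-1}g^{-1}$, $g\in G$,
and put
\[
J=\cJ([\tau,G],\Gamma):=\bigl(\overline{\langle[\tau,G],\Gamma\rangle}\bigr)^\circ .
\]
We regard $L^2(J\backslash X)$ as the space of $J$-invariant functions in $L^2(X)$.

\begin{theorem}[{\cite[Theorem 1.2]{Her}}]\label{main}
Let $(X=G/\Gamma,\mu,T)$ be a nilsystem, not necessarily ergodic. In the
decomposition
\[
L^2(X)=L^2(J\backslash X)\oplus L^2(J\backslash X)^\perp,
\]
the Koopman operator of $T$ has discrete spectrum on the first summand, and
infinite Lebesgue spectrum on the second unless that summand is zero.
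Consequently, the discrete-spectrum factor of the system is $G/J\Gamma$.
\end{theorem}

The Riemann--Lebesgue lemma then gives the following (cf.\ \cite[Corollary 1.3]{Her}).

\begin{corollary}
If $f\in L^2(X)$ is orthogonal to every eigenfunction of $T$, then
$\langle f\circ T^n,f\rangle\to0$ as $n\to\infty$.
\end{corollary}

The proof in \cite{Her} works with ergodic components. It combines Leibman's
results on generic orbits, a description of the Host--Kra factors of $X$, the
ergodic case from \cite{ARS}, the relative eigenfunction bases of Frantzikinakis
and Host, and a computation in Mal'cev coordinates. We use none of these. (The
description of the Host--Kra factors, \cite[Theorem 1.1]{Her}, is a separate
result that we do not reprove.)

Our proof rests on one observation. If $u\in G$ does not commute with $G^\circ$,
then $u$ lies on a nonconstant polynomial curve of \emph{pairwise commuting}
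conjugates of $u$. These conjugates can be diagonalized simultaneously, and
averaging along the curve produces Lebesgue spectrum for $u$
(Proposition~\ref{averaging}). Applied to $u=\tau$, this gives the infinite
multiplicity. Applied also to elements deeper in the group, it rules out
singular spectrum outside $L^2(J\backslash X)$ (Proposition~\ref{singular}).

Several of the ideas have precedents. Moving a spectral measure by conjugation
and then averaging is Parry's method \cite{Parry}; see
\cite[Proposition 3.2]{ARS}. There the commutators are central and the measure is
simply rotated, whereas we do not need them to be central. Images of Lebesgue
measure under polynomials also provide absolute continuity in
\cite[Section 4.2]{Her}. Finally, Proposition~\ref{singular} is a form of the
Mautner phenomenon. For one-parameter subgroups of connected Lie groups, results
of this kind, including absolute continuity, are due to Moore \cite{Moore}; see
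also \cite[Section 5]{Austin} for fixed vectors of nilpotent groups. We prove the
form we need directly. What we contribute is the argument, which obtains absolute
continuity, the Lebesgue type, and the multiplicity from one computation.

\section{Preliminaries}

\subsection{Background from spectral theory}\label{sec-spectral}

Let $m$ be Lebesgue measure on the circle $\bS^1$, and let $U$ be a unitary
operator on a Hilbert space $\cH$. The \emph{spectral measure} of $f\in\cH$ is
\[
\sigma_f(B)=\|\ind{B}(U)f\|^2\qquad(B\subseteq\bS^1\text{ Borel}),
\]
and it is determined by $\langle U^nf,f\rangle=\int z^n\,d\sigma_f(z)$, $n\in\Z$.
We call $f$ \emph{singular} for $U$ if $\sigma_f$ is carried by an $m$-null set.
Atoms are allowed, so eigenvectors are singular. A singular vector is orthogonal
to every vector whose spectral measure is absolutely continuous.

Let $\mathcal K$ be a closed subspace with $U\mathcal K=\mathcal K$. We say that
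$U$ has \emph{Lebesgue type} on $\mathcal K$ if its maximal spectral type there is
that of $m$; equivalently, $\ind{B}(U)\mathcal K=0$ holds exactly when $m(B)=0$.
It has \emph{infinite Lebesgue spectrum} on $\mathcal K$ if $\mathcal K$ is an
orthogonal sum of infinitely many subspaces of Lebesgue type, and
\emph{discrete spectrum} if eigenvectors span a dense subspace of $\mathcal K$.
These notions do not change when $U$ is replaced by $U^{-1}$.

All representations below are unitary and strongly continuous. We use the
spectral theorem for abelian groups \cite[Chapter 4]{Folland} in the following
form. If $\fa$ is a finite-dimensional real vector space and $\rho$ is a
representation of $\Z\times\fa$, there is a projection-valued measure $E$ on
$\bS^1\times\fa^*$ such that
\begin{equation}\label{SNAG}
\rho(n,\zeta)=\int z^ne^{i\lambda(\zeta)}\,dE(z,\lambda)\qquad(n\in\Z,\ \zeta\in\fa).
\end{equation}
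In particular, for $\eta\in\fa$ we have $\rho(0,s\eta)=e^{isA}$, where $A$ is the
self-adjoint operator with spectral projections
$\ind{I}(A)=E\{(z,\lambda):\lambda(\eta)\in I\}$. A bounded operator that commutes
with every $e^{isA}$ commutes with these projections.

\subsection{Lie algebras and commuting conjugates}

Let $G$ be a nilpotent Lie group, possibly disconnected, with Lie algebra $\fg$. Set
\[
\fg_1=\fg,\qquad
\fg_{j+1}=\operatorname{span}\{\Ad(g)\xi-\xi: g\in G,\ \xi\in\fg_j\}.
\]
These subspaces are $\Ad(G)$-invariant and decreasing, and differentiating in $g$
gives $[\fg,\fg_j]\subseteq\fg_{j+1}$. The differential of $x\mapsto[g,x]$ at the
identity is $\Ad(g)-1$. Since sufficiently long iterated commutators in $G$ are
trivial, the chain rule gives $\fg_j=0$ for large $j$. In particular, every
$\Ad(g)$ is unipotent and every $\ad\xi$ is nilpotent.

\begin{lemma}\label{curve}
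Suppose that $u\in G$ does not commute with $G^\circ$. Then there are $\xi\in\fg$,
an abelian subalgebra $\fa$ fixed pointwise by $\Ad(u)$, and a nonconstant
polynomial $p\colon\R\to\fa$ such that
\begin{equation}\label{conj}
\exp(t\xi)\,u\,\exp(-t\xi)=u\exp p(t)\qquad(t\in\R).
\end{equation}
The leading coefficient $\eta\neq0$ of $p$ satisfies $[\xi,\eta]=0$. If
$u\in\exp\fg_i$, then $\eta\in\fg_{i+1}$.
\end{lemma}

\begin{proof}
Let $j$ be the largest index such that $\Ad(u)$ is not the identity on $\fg_j$.
Choose $\xi\in\fg_j$ with $\eta_1:=\Ad(u^{-1})\xi-\xi\neq0$; note that
$\eta_1\in\fg_{j+1}$. Let $\fa$ be the center of the ideal $\fg_{j+1}$. It is an
abelian ideal of $\fg$, fixed pointwise by $\Ad(u)$. For $\zeta\in\fg_{j+1}$, both
$\zeta$ and $[\xi,\zeta]$ are fixed by $\Ad(u)$, so
\[
[\xi+\eta_1,\zeta]=\Ad(u^{-1})[\xi,\zeta]=[\xi,\zeta].
\]
Thus $\eta_1\in\fa$, and so $\eta_k:=(\ad\xi)^{k-1}\eta_1\in\fa$ for all $k\geq1$.
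Let $\eta_d$ be the last nonzero term of this sequence, and put
\[
p(t)=\sum_{k=1}^d\frac{t^k}{k!}\,\eta_k .
\]
Then $\eta=\eta_d/d!$ satisfies $[\xi,\eta]=0$. The curve
\[
c(t)=u^{-1}\exp(t\xi)\,u\,\exp(-t\xi)=\exp\bigl(t(\xi+\eta_1)\bigr)\exp(-t\xi)
\]
has logarithmic derivative $c(t)^{-1}c'(t)=\Ad(\exp t\xi)\eta_1=p'(t)$. The curve
$\exp p(t)$ has the same logarithmic derivative, because $\fa$ is abelian. Both
start at the identity, so they coincide, which is \eqref{conj}. Finally, if
$u=\exp\zeta$ with $\zeta\in\fg_i$, then $\eta_1=(e^{-\ad\zeta}-1)\xi$ lies in the
ideal $\fg_{i+1}$, and hence so does $\eta$.
\end{proof}

\subsection{Background from nilsystems}

Given a nilsystem, let $G$ act on $L^2(X)$ by $\pi(g)f(x)=f(g^{-1}x)$. The Koopman
operator is $\pi(\tau)^{-1}$, so it suffices to study $\pi(\tau)$. Write
$N=[\tau,G]$. The identity
\[
[\tau,gh]=[\tau,g]\cdot g[\tau,h]g^{-1}
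\]
shows that $N$ is normal. Taking $h=\tau^n$ and using
$G=G^\circ\langle\tau\rangle$, we see that $N$ is generated by the connected set
$\{[\tau,g]:g\in G^\circ\}$, which contains the identity. So $N$ is connected.
Hence $L:=\overline{N\Gamma}$ is a closed subgroup with $N\subseteq L^\circ=J$.
Since $\tau$ is central modulo $N$, it normalizes both $J$ and $L$.

The next lemma only translates between descriptions of the factor in
Theorem~\ref{main}. Its first assertion is known (see \cite[Section 2.1]{Her}),
and we include the standard argument.

\begin{lemma}\label{factor}
The group $J$ is normal in $G$, and $J\Gamma=L$. The $N$-invariant functions in
$L^2(X)$ are the same as the $J$-invariant ones, and they form the space $L^2(G/L)$.
\end{lemma}

\begin{proof}
The subgroup $J\Gamma$ of $L$ is open, hence closed, and it is dense, so it equals
$L$. Let $w$ span the top exterior power of the Lie algebra of $J$, viewed in
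$\bigwedge\fg$. The group $\Gamma$ normalizes $J$, so by unipotence it fixes $w$.
As $G/\Gamma$ is compact, the orbit $\Ad(G)w$ is bounded. For $\xi\in\fg$, the
polynomial $t\mapsto\Ad(\exp t\xi)w$ is therefore constant. Thus $G^\circ$
normalizes $J$, and so does $G=G^\circ\langle\tau\rangle$.

Let $M$ be either $N$ or $J$. As $M$ is normal, the space of $M$-invariant
functions is $G$-invariant. Convolving with an approximate identity in $C_c(G)$
shows that its continuous members are dense in it. Since $Mg=gM$, a continuous
function on $G/\Gamma$ is $M$-invariant exactly when it factors through
$G/\overline{M\Gamma}=G/L$.
\end{proof}

\section{Spectrum of nonergodic nilsystems}

\subsection{The discrete-spectrum component}

\begin{proposition}\label{discrete}
The operator $\pi(\tau)$ has discrete spectrum on $L^2(G/L)$.
\end{proposition}

\begin{proof}
Since $\tau$ normalizes $L$, the quotient $K=\overline{\langle\tau\rangle L}/L$ is
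a group. It is compact, being closed in $G/L$, and abelian, since the powers of
$\tau L$ are dense in it. It acts continuously on $G/L$ by right translations.
The element $\tau L$ acts as $T$, because $g\tau L=\tau gL$ for all $g\in G$. By
density of its powers, all of $K$ preserves the measure. Hence $L^2(G/L)$ is the
orthogonal sum of the subspaces on which $K$ acts by a character, and
$\pi(\tau)$ is a scalar on each of them.
\end{proof}

\subsection{The Lebesgue component}

The lattice plays no role in the next two propositions. In them, $\pi$ is an
arbitrary representation of a nilpotent Lie group $G$ on a Hilbert space $\cH$.

\begin{proposition}\label{averaging}
Suppose that $u\in G$ does not commute with $G^\circ$. Let $\eta$ be given by
Lemma~\ref{curve}, and write $\pi(\exp s\eta)=e^{isA}$.
\begin{enumerate}
\item[(a)] For every Borel set $I\subseteq\R\setminus\{0\}$, the space
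$\cH_I=\ind{I}(A)\cH$ is $\pi(u)$-invariant, and $\pi(u)$ has Lebesgue type on it
unless it is zero.
\item[(b)] Every vector that is singular for $\pi(u)$ is fixed by $\exp(\R\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\xi$, $\fa$, and $p$ from Lemma~\ref{curve}. The elements $u$ and
$\exp t\xi$ commute with $\exp(\R\eta)$, so they preserve $\cH_I$. Apply
\eqref{SNAG} to $\rho(n,\zeta)=\pi(u^n\exp\zeta)$. Fix $0\neq f\in\cH_I$. The
nonzero measure $\nu=\langle E(\cdot)f,f\rangle$ is carried by the set where
$\lambda(\eta)\in I$. On that set the real polynomial $t\mapsto\lambda(p(t))$ is
nonconstant, as its leading coefficient is $\lambda(\eta)\neq0$.

Put $f_t=\pi(\exp(-t\xi))f\in\cH_I$. By \eqref{conj},
\[
\langle\pi(u)^nf_t,f_t\rangle=\langle\pi(u\exp p(t))^nf,f\rangle
=\int\bigl(ze^{i\lambda(p(t))}\bigr)^n\,d\nu(z,\lambda)\qquad(n\in\Z).
\]
So the spectral measure of $f_t$ is the image of $\nu$ under
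$(z,\lambda)\mapsto ze^{i\lambda(p(t))}$. For a Borel set $B\subseteq\bS^1$,
Tonelli's theorem gives
\begin{equation}\label{average}
\int_\R\|\ind{B}(\pi(u))f_t\|^2\,dt
=\int\operatorname{Leb}\bigl\{t\in\R:ze^{i\lambda(p(t))}\in B\bigr\}\,d\nu(z,\lambda).
\end{equation}
If $q$ is a nonconstant real polynomial, then $t\mapsto ze^{iq(t)}$, with its
finitely many critical points removed, is a local diffeomorphism onto $\bS^1$.
The preimage of $B$ is therefore null exactly when $B$ is null. Consequently
\eqref{average} vanishes if and only if $m(B)=0$.

If $m(B)=0$, the integrand on the left of \eqref{average} is zero for almost all
$t$. It is continuous in $t$, so it is zero at $t=0$; that is,
$\ind{B}(\pi(u))f=0$. If $m(B)>0$, then $\ind{B}(\pi(u))f_t\neq0$ for some $t$.
This proves (a). By (a), a singular vector is orthogonal to
$\cH_{\R\setminus\{0\}}$, so it lies in $\ker A$. This proves (b).
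\end{proof}

Fixed vectors are singular, so part (b) can be applied again to the elements it
produces. The following example shows how this reaches the center.

\begin{example}
In the group of unipotent upper triangular $4\times4$ matrices, let
$\tau=1+aE_{23}+bE_{13}$ with $a,b\in(0,1)$, where $E_{kl}$ are the matrix units.
As observed in \cite[Section 4.2]{Her}, no nontrivial commutator $[\tau,g]$ is
central, which obstructs Parry's method. Taking $u=\tau$ and $\xi=E_{12}$ gives
$\eta=aE_{13}$, so the singular vectors of $\pi(\tau)$ are fixed by $1+E_{13}$.
Taking next $u=1+E_{13}$ and $\xi=E_{34}$ gives $\eta=-E_{14}$, so they are fixed
by the center.
\end{example}

\begin{proposition}\label{singular}
If $G=\langle G^\circ,\tau\rangle$, then every vector that is singular for
$\pi(\tau)$ is fixed by $[\tau,G]$.
\end{proposition}

\begin{proof}
Let $\cS$ be the set of these vectors. Since $\pi(\tau)\cS=\cS$ and
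$G=G^\circ\langle\tau\rangle$, the closed span of $\pi(G^\circ)\cS$ is
$G$-invariant. We restrict $\pi$ to this span and divide $G$ by the kernel of the
restriction. We may thus assume that $\pi$ is faithful and that
$\pi(G^\circ)\cS$ spans a dense subspace of $\cH$. It suffices to show that $\tau$
now commutes with $G^\circ$, for then $[\tau,G]$ is trivial.

Suppose it does not. By Proposition~\ref{averaging}(b), there is a nonzero
$\zeta\in\fg$ such that $\exp(\R\zeta)$ fixes $\cS$ pointwise. Choose such a
$\zeta\in\fg_i$ with $i$ as large as possible, and take a nontrivial element
$u\in\exp(\R\zeta)$. If $u$ commuted with $G^\circ$, it would fix
$\pi(G^\circ)\cS$ pointwise, contrary to faithfulness. So Lemma~\ref{curve} applies
to $u$ and gives a nonzero $\eta\in\fg_{i+1}$. The vectors of $\cS$ are fixed by
$u$, hence singular for $\pi(u)$, hence fixed by $\exp(\R\eta)$ by
Proposition~\ref{averaging}(b). This contradicts the choice of $i$.
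\end{proof}

We now return to the representation $\pi$ on $\cH=L^2(X)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U=\pi(\tau)$ and $\cD=L^2(J\backslash X)$. By Lemma~\ref{factor}, $\cD$ equals
$L^2(G/J\Gamma)$ and is the space of vectors fixed by $[\tau,G]$. By
Proposition~\ref{discrete}, $U$ has discrete spectrum on $\cD$.

If $f\in\cD^\perp$ and $m(B)=0$, then $\ind{B}(U)f$ is a singular vector in
$\cD^\perp$, so it is zero by Proposition~\ref{singular}. Thus all spectral
measures on $\cD^\perp$ are absolutely continuous. In particular, $\cD$ is exactly
the closed span of the eigenfunctions, and $G/J\Gamma$ is the discrete-spectrum
factor.

Assume that $\cD^\perp\neq0$. Then $[\tau,G]$ acts nontrivially, so the image of
$\tau$ in $G/\ker\pi$ does not commute with the identity component. Apply
Proposition~\ref{averaging} to this element of $G/\ker\pi$. It gives a
one-parameter group $e^{isA}$ of translation operators, and $A\neq0$ because
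$\eta\neq0$ and $G/\ker\pi$ acts faithfully.

The operator $A$ is unbounded. Indeed, if $\pi(g)\neq1$, some nonempty open set
$V\subseteq X$ is disjoint from $gV$, and testing on $\ind{V}$ gives
$\|\pi(g)-1\|\geq\sqrt2$. If $A$ were bounded, the estimate
$\|e^{isA}-1\|\leq|s|\,\|A\|$ would force $e^{isA}=1$ for all small $s$, and so $A=0$.

It follows that infinitely many of the pairwise orthogonal spaces
\[
\cH_{I_n},\qquad I_n=\{x\in\R:n<|x|\leq n+1\},\quad n=0,1,2,\dots,
\]
are nonzero. By Proposition~\ref{averaging}(a), each nonzero one has Lebesgue
type, and is therefore contained in $\cD^\perp$. The orthogonal complement of
their sum in $\cD^\perp$ is invariant and has absolutely continuous spectrum, so
adding it to one of these spaces leaves that space of Lebesgue type. This writes
$\cD^\perp$ as an orthogonal sum of infinitely many invariant subspaces of
Lebesgue type, as required.
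\end{proof}

\end{document}
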